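# Terminal velocity and the pendulum in a collisionless gas, for arbitrary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plate pushed through a collisionless gas by a constant force is known to approach its terminal velocity at an algebraic rate, provided it starts close to that velocity. We remove this restriction. For every force, initial velocity and gas density, a global solution exists, and every solution converges to the terminal velocity. The rate is $O(t^{-d-2})$ for specular reflection and $O(t^{-d-1})$ for diffuse reflection. At equal plate and gas temperatures these rates are sharp, for example for a plate released from rest, and the same upper bounds hold for a pendulum of any stiffness and amplitude. For diffuse reflection we also compute the coefficient of the algebraic tail.

## 1. Introduction

A molecule that has hit a moving body may hit it again much later. The drag therefore depends on the whole past of the motion.

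**Known results.** Caprino, Marchioro and Pulvirenti [5] considered a specularly reflecting disk under a constant force. They proved $V_\infty-V(t)\asymp t^{-d-2}$ when $V_\infty-V(0)$ is positive and sufficiently small. Caprino, Cavallaro and Marchioro [4] treated small perturbations of the other sign, and a harmonic force for small, non-oscillatory motions. Aoki, Cavallaro, Marchioro and Pulvirenti [1] obtained the rate $t^{-d-1}$ for diffuse reflection. Chen and Strauss treated general reflection kernels and external fields [8, 9, 10], and in [9] they found a criterion for the sign of the tail. Other geometries are studied in [6, 13, 15]; see also the monograph [3].

All these theorems require data near equilibrium. So does the recent theory of a piston confining a Boltzmann gas [7]. Far from equilibrium, Iatcenko and Sun [12] proved uniqueness for diffuse reflection in dimension one. They note that even existence had been studied only near equilibrium. To my knowledge, the following two problems have been studied only numerically.

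1. Does the body reach its terminal velocity from an arbitrary initial velocity, and at what rate? See Aoki, Tsuji and Cavallaro [2].
2. Does an oscillating pendulum obey the same decay law? See Tsuji and Aoki [16], and the discussion in [14, §5].

We prove convergence and the decay bound in both problems for all data, and we prove sharpness in the cases stated below.

**Method and credit.** The starting point is the idea of Chen and Strauss [9]. Recolliding molecules have velocities in a window determined by the motion of the body. A supremum estimate closes on that window. The sign of the tail is then decided by comparing the emitted density with the ambient density at velocity $V_\infty$.

Their argument needs a short window. We handle an arbitrary window in three steps.

- A weight in the *velocity* variable closes the supremum estimate uniformly in time (§3).
- When the body's velocity is at an end of the window, recollisions can only push it back into the window. This gives a maximum principle that forces the window to collapse (§4). For the pendulum we use instead the entropy carried away outside the window (§5).
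- The density comparison of [9], integrated along the whole trajectory, gives the tail (§8).

The window itself, the splitting of the drag into an instantaneous part and a recollision part, and the use of Schauder's theorem go back to [5].

## 2. The model and the results

The plate is $\{X(t)\}\times D\subset\mathbb R^d$, where $D\subset\mathbb R^{d-1}$ is bounded, open and convex. Its velocity is $V=X'$. Molecular velocities are written $(v,w)\in\mathbb R\times\mathbb R^{d-1}$. The gas is initially homogeneous, with density $f_0(v,w)=a(v)b(w)$, and it moves by free transport.

We choose the unit of length so that $|D|=1$, and we absorb the mass of the plate into $a$. For $d=1$ the transverse variables are absent and transverse densities equal $1$.

Let $z=(t,y,v,w)$, with $t>0$, $y\in D$ and $v\ne V(t)$. Write $g(z)$ for the density arriving at the plate and $h(z)$ for the density leaving it. The faces are labelled $\sigma=+$ (right) and $\sigma=-$ (left). An arriving molecule hits the face $\operatorname{sgn}(V(t)-v)$. A departing molecule leaves the face $\operatorname{sgn}(v-V(t))$.

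**Reflection.** A fraction $\alpha\in[0,1]$ is reflected specularly and the rest diffusely. Thus $h=Hg$, where, with $V=V(t)$ and $\sigma=\operatorname{sgn}(v-V)$,
$$
Hg(z)=\alpha\, g(t,y,2V-v,w)+(1-\alpha)\,b_*(w)\int\!\!\int_0^\infty k(|v-V|,r)\,g(t,y,V-\sigma r,w')\,dr\,dw'. \tag{1}
$$
The momentum balance gives the drag
$$
F(t)=\iiint \operatorname{sgn}(V-v)\,\ell(|V-v|)\,g\;dy\,dv\,dw, \tag{2}
$$
where
$$
\ell(r)=(1+\alpha)r^2+(1-\alpha)\int_0^\infty r'^2k(r',r)\,dr' .
$$

**Transport.** Let $\langle V\rangle_{s,t}$ be the average of $V$ over $[s,t]$, with $\langle V\rangle_{t,t}=V(t)$. The *window* is the compact interval
$$J(t)=\{\langle V\rangle_{s,t}:0\le s\le t\}.$$
For $v\in J(t)\setminus\{V(t)\}$, let $\tau=\tau(t,v)$ be the largest $s<t$ with $\langle V\rangle_{s,t}=v$. This is the last time before $t$ at which the backward characteristic meets the plane of the plate. Call such a pair $(t,v)$ *regular* if $\tau>0$ and $V(\tau)\neq v$. Put
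$$
\Omega=\{z:(t,v)\text{ is regular and }y-(t-\tau)w\in D\},\qquad Sz=(\tau,\,y-(t-\tau)w,\,v,\,w).
$$
Since $D$ is convex, a backward characteristic that has left $\mathbb R\times D$ never returns. Non-regular pairs in the window form a null set (Lemma 5). Free transport therefore says
$$
g=(Hg)\circ S\ \text{ on }\Omega,\qquad g=f_0\ \text{ off }\Omega. \tag{3}
$$

**Newton's law.** With arbitrary data $X(0)=X_0$ and $V(0)=V_0$, we consider
$$
V'=E-F\qquad\text{(C)}\qquad\text{or}\qquad V'=-U'(X)-F\qquad\text{(P)}.
$$

Put $B=b+b_*$. A *solution* consists of a locally Lipschitz $V$ and a measurable $g$, with $|g|\le C_TB(w)$ for $t\le T$, that satisfy (3) and Newton's law almost everywhere. The same equations describe a cylinder whose lateral surface exerts no axial force.

**Standing assumptions.**

- $a$ is positive and continuous, and decays faster than every power.
- $b$ and $b_*$ are bounded continuous probability densities.
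- $k\ge0$ is continuous on $(0,\infty)^2$, with $\int_0^\infty r'k(r',r)\,dr'=r$ and $k(r',r)\le C(1+r)^C$.
- $\ell$ is continuous and strictly increasing, and $\ell(r)\le Cr^p(1+r)^C$ for some $p\in(0,2]$.

These assumptions cover specular reflection, with $p=2$. They cover Maxwell's boundary condition with any $\alpha<1$ and any wall temperature, with $p=1$. They also cover the kernels $k(r',r)=2r^\vartheta\exp(-r'^2r^{\vartheta-1})$ of [9] for $0\le\vartheta<3$, with $p=(3-\vartheta)/2$.

The *thermal case*, in which the plate and the gas have the same temperature, is
$$
a=\rho e^{-v^2},\qquad b=b_*=\pi^{-(d-1)/2}e^{-|w|^2},\qquad k(r',r)=2re^{-r'^2},
$$
with any $\rho>0$ and $\alpha\in[0,1]$. Here $\ell(r)=(1+\alpha)r^2+(1-\alpha)\frac{\sqrt\pi}2r$. We take $p=2$ if $\alpha=1$, and $p=1$ otherwise.

The drag without recollisions is
$$
F_0(c)=\int_0^\infty\ell(r)\,[a(c-r)-a(c+r)]\,dr .
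$$
Writing $\ell(r)=\int_0^r d\ell$ and using Fubini's theorem shows that $F_0\in C^1$, with
$$F_0'(c)=\int_0^\infty[a(c-r)+a(c+r)]\,d\ell(r)>0.$$
Since $\ell(r)\ge r^2$, the function $F_0$ maps $\mathbb R$ onto $\mathbb R$. In problem (C), put $V_\infty=F_0^{-1}(E)$. We consider (P) only in the thermal case, where $F_0(0)=0$, and there we put $V_\infty=0$. In both problems let $\beta=F_0'(V_\infty)$.

**Theorem 1 (constant force).** For all $E,V_0\in\mathbb R$, problem (C) has a global solution. Every global solution satisfies
$$|V(t)-V_\infty|\le C(1+t)^{-d-p}.$$

**Theorem 2 (sharpness).** Consider the thermal case with $E>0$. Suppose that either $0\le V_0<V_\infty$, or $V_0>V_\infty$ and $\int_0^{V_0}\ell(r)a(r)\,dr\le E$. Then every global solution of (C) satisfies, for some $c>0$ and all large $t$,
$$c\,t^{-d-p}\le V_\infty-V(t)\le C\,t^{-d-p}.$$

In particular, the law of [5] holds on the whole range $0\le V_0<V_\infty$. If $E\ge\int_0^\infty\ell a$, it holds for every $V_0\geq 0$ other than $V_\infty$.

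**Theorem 3 (pendulum).** Consider the thermal case, and let $U\in C^2(\mathbb R)$ tend to $+\infty$ at $\pm\infty$. For all $X_0,V_0$, problem (P) has a global solution. For every global solution, $X$ is bounded, $V\to0$ and $U'(X)\to0$.

If the critical points of $U$ are isolated, then $X$ converges to one of them, $X_*$. If moreover $U''(X_*)>0$, then
$$|X(t)-X_*|+|V(t)|\le C(1+t)^{-d-p}.$$
In particular, this bound holds for $U(x)=\omega^2x^2/2$, for every $\omega>0$ and all data.

When these decay bounds hold, define
$$
Z(s)=-\int_s^\infty (V-V_\infty),\qquad I=Z([0,\infty))\cup\{0\}.
$$
For $\eta\in I\setminus\{0\}$, let $s(\eta)=\max\{s:Z(s)=\eta\}$. In the frame moving with velocity $V_\infty$, the function $Z$ is the position of the plate relative to its final position, and $s(\eta)$ is the time of its last visit to $\eta$.

**Theorem 4 (the exact tail).** Let $\alpha=0$, and suppose that $\ell(r)/r^p\to\ell_0>0$ as $r\to0$. Put
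$$
\Gamma=\ell_0\int_I\operatorname{sgn}(\eta)\,|\eta|^p\int_D\big[h(s(\eta),\xi,V_\infty,0)-f_0(V_\infty,0)\big]\,d\xi\,d\eta .
$$

(a) In Theorem 1, $\ t^{d+p}(V(t)-V_\infty)\to-\Gamma/\beta$.

(b) In Theorem 3, if $X\to X_*$ and $U''(X_*)>0$, then $t^{d+1}(X(t)-X_*)\to-\Gamma/U''(X_*)$.

(c) In the thermal case, let $U(x)=\omega^2x^2/2$ with any $\omega>0$, and let $X_0=\gamma$, $V_0=0$. There is $c_*>0$ such that
$$\lim_{t\to\infty}t^{d+1}X(t)=(c_*+o(1))\,\gamma^3\qquad(\gamma\downarrow0).$$

Part (a) is a nonperturbative form of the criterion in [9]. Part (c) shows that a pendulum of small amplitude, however weakly damped, eventually stays on one side of its equilibrium and decays exactly like $t^{-d-1}$.

Constants in the decay bounds may depend on the solution. We do not claim uniqueness of solutions. Nor do we claim that the tail is nonzero outside the cases of Theorems 2 and 4(c).

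## 3. The gas for a prescribed motion

In this section $V$ is any continuous function. The space $C[0,\infty)$ carries the topology of locally uniform convergence.

Let $(t,v)$ be regular and let $\sigma=\operatorname{sgn}(V(t)-v)$. The function $s\mapsto\sigma[X(t)-X(s)-v(t-s)]$ vanishes at $\tau$ and is positive on $(\tau,t)$. Its derivative at $\tau$ is $\sigma(v-V(\tau))\neq0$. Hence
$$
\sigma V(\tau)<\sigma v<\sigma V(t). \tag{4}
$$
So a molecule returns to the face that it left. This ordering is also used in [14].

The next lemma is essentially known [5, 12]. We include a proof. For regular pairs put $P(t,v)=(\tau,2V(\tau)-v)$.

**Lemma 5.**

(a) For each $t$, the pair $(t,v)$ is regular for almost every $v\in J(t)$.

(b) The conditions "$(t,v)$ is regular" and "$v\notin J(t)$" are open in $(V,t,v)$. On the first set, $\tau$ is continuous in $(V,t,v)$.

(c) $S$ is injective on $\Omega$ and preserves the measure $d\nu=|v-V(t)|\,dt\,dy\,dv\,dw$.

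(d) For almost every $(t,v)$, some iterate $(t',v')=P^n(t,v)$, $n\geq 0$, is defined and has $v'\notin J(t')$.

*Proof.* We have $\partial_s\langle V\rangle_{s,t}=(\langle V\rangle_{s,t}-V(s))/(t-s)$. So a non-regular $v\in J(t)$ is an endpoint value or a critical value of the function $s\mapsto\langle V\rangle_{s,t}$, which is $C^1$ on $(0,t)$. Sard's theorem gives (a).

At a regular pair, $\tau$ is a simple zero of $\langle V\rangle_{s,t}-v$, and there is no zero in $(\tau,t]$. This persists under small perturbations. So does the absence of zeros on $[0,t]$. This proves (b).

By the implicit function theorem, $\tau$ is $C^1$ in $(t,v)$, with
$$\partial_t\tau=\frac{V(t)-v}{V(\tau)-v}.$$
The pair $(\tau,v)$ determines $t$ as the first time after $\tau$ with $X(t)-X(\tau)=v(t-\tau)$. Hence $(t,v)\mapsto(\tau,v)$ is injective and preserves $d\nu_1=|v-V(t)|\,dt\,dv$. In the variable $y$, the map $S$ is a translation. This proves (c).

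The map $P$ is also injective and preserves $\nu_1$. Let $A$ be the set of pairs with $t\le T$ all of whose iterates are regular. It is bounded and $P(A)\subset A$, so $P(A)=A$ up to a null set. Therefore $\int_A\tau\,d\nu_1=\int_At\,d\nu_1$. Since $\tau<t$, the set $A$ is null. The pairs whose orbit reaches the null set in (a) also form a null set. This proves (d). ∎

Put $L\varphi=1_\Omega\,(H\varphi)\circ S$, and define
$$
g_0=f_0,\qquad g_{n+1}=1_{\Omega^c}f_0+Lg_n,\qquad g_V=\limsup_{n} g_n .
$$
Then $g_{n+1}-g_n=L^n\varphi_0$, where
$$\varphi_0=1_\Omega\,(Hf_0-f_0)\circ S. \tag{5}$$
The operator $L$ preserves positivity. By (4), it acts on each face separately. By Lemma 5(c), it respects equality almost everywhere.

**Lemma 6.**

(a) If $|V|\le K$ on $[0,T]$, then $0\le g_V\le C_KB(w)$ for $t\le T$. The constant $C_K$ does not depend on $T$.

(b) The function $g_V$ satisfies (3). Up to null sets, it is the only solution of (3) with $|g|\le C_TB$ for $t\le T$.

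(c) For almost every $z$, the map $(W,z')\mapsto g_W(z')$ is continuous at $(V,z)$.

(d) For almost every $(t,y)$, the diffuse term of $Hg_V$ is continuous at $(t,y,v,w)$ for all $w$ and all $v\ne V(t)$.

*Proof.* (a), (b). First let $\alpha<1$. Choose $k_K>0$ with $k(r',r)\le k_K$ for $r\le2K$, and put $\Lambda=4k_K$. For $\varphi$ vanishing off $\Omega$, let $\|\varphi\|$ be the least constant such that
$$|\varphi(z)|\le\|\varphi\|\,e^{\Lambda\sigma v}B(w)\qquad\text{for } t\le T,\quad \sigma=\operatorname{sgn}(V(t)-v).$$
Note that $|v|\le K$ on $\Omega\cap\{t\le T\}$.

Let $z\in\Omega$. By (4), $H\varphi(Sz)$ involves only incoming velocities $v'$ on the same face, and these satisfy $\sigma v'<\sigma V(\tau)<\sigma v$. Since $\int B=2$,
$$
|L\varphi(z)|\le\|\varphi\|\,e^{\Lambda\sigma v}B(w)\Big[\alpha+(1-\alpha)\,2k_K\int_0^\infty e^{-\Lambda r}dr\Big].
$$
Thus $\|L\varphi\|\le\frac{1+\alpha}2\|\varphi\|$. Also $\|\varphi_0\|\le C_K$. So $g_n$ converges geometrically, uniformly over such $V$ and $T$. This gives the bound and equation (3). The difference $\delta$ of two solutions satisfies $\delta=L^n\delta\to0$ almost everywhere.

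Now let $\alpha=1$. Each $g_n(z)$ equals $a(v')b(w)$ for some $v'$, which gives (a). By Lemma 5(d), for almost every $z$ the sequence $g_n(z)$ is eventually constant, and $L^n\delta(z)=0$ for large $n$. This gives (b).

(c), (d). We prove (c) for each $g_n$ by induction. It is clear for $g_0$. Suppose it holds for $g_n$. For almost every $(t,y)$, the continuity then holds at almost every velocity. We also have, locally uniformly in $(V,t)$,
$$g_n\le f_0+C_K1_{|v|\le K}B.$$
By dominated convergence, the diffuse term in (1) is jointly continuous at $(V,t,y,v,w)$ for these $(t,y)$, all $w$ and all $v\neq V(t)$. The specular term is jointly continuous at $(V,z)$ for almost every $z$.

By Lemma 5, almost every $z$ is of one of three kinds:

- $v\notin J(t)$;
- $(t,v)$ is regular and $y-(t-\tau)w\notin\overline D$;
- $z\in\Omega$, and $Hg_n$ is jointly continuous at $(V,Sz)$.

In each case $g_{n+1}$ is continuous at $(V,z)$, by Lemma 5(b).

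If $\alpha<1$, then (c) follows by uniform convergence. If $\alpha=1$, Lemma 5(b),(d) show that for almost every $z$ the sequence $g_n$ becomes independent of $n$ on a neighbourhood of $(V,z)$. So (c) holds in this case too. The dominated convergence argument above, applied to $g_V$, gives (d). ∎

From now on $g=g_V$, and $F=F_V$ is defined for every $t>0$ by (2). It depends only on $V|_{[0,t]}$, and $|F_V(t)|\le C_K$ if $|V|\le K$ on that interval. By Lemma 6(c) and dominated convergence,
$$
W_j\to V\quad\Longrightarrow\quad F_{W_j}\to F_V\ \text{ in }L^1_{\rm loc}[0,\infty). \tag{6}
$$

## 4. Constant force: a maximum principle

For $\lambda\le c\le\mu$, define
$$
G(c;\lambda,\mu)=\int_{-\infty}^\lambda\ell(c-v)\,a(v)\,dv-\int_\mu^\infty\ell(v-c)\,a(v)\,dv .
$$
This is the drag, at velocity $c$, due to ambient molecules with velocities outside $[\lambda,\mu]$. The following properties are immediate.

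- $G$ is continuous and strictly increasing in $c$, and $G(c;c,c)=F_0(c)$.
- $c\mapsto G(c;\lambda,c)$ is strictly increasing and tends to $+\infty$ as $c\to+\infty$.
- $c\mapsto G(c;c,\mu)$ is strictly increasing and tends to $-\infty$ as $c\to-\infty$.

Suppose that $|V|\le K$ on $[0,t]$ and that $J(t)\subset[\lambda,\mu]\subset[-K-1,K+1]$. For $v\notin[\lambda,\mu]$ we have $g=f_0$. Velocities in $[\lambda,V(t))$ contribute to (2) with a positive sign, and those in $(V(t),\mu]$ with a negative sign. Since $0\le g\le C_KB$,
$$
-C\,(\mu-V(t))\;\le\; F(t)-G(V(t);\lambda,\mu)\;\le\; C\,(V(t)-\lambda), \tag{7}
$$
where $C$ depends only on $K$ and the model.

**Lemma 7.** Every solution of (C) on $[0,T]$ satisfies $|V|\le K$, with $K$ independent of $T$ and of the solution. If $V_0\le V_\infty$, then $V\ge V_0$. Under the hypotheses of Theorem 2, $V\ge0$.

*Proof.* Let $\lambda$ and $\mu$ be the minimum and maximum of $V$ on $[0,T]$. Then $J(t)\subset[\lambda,\mu]$ for $t\le T$.

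Suppose $\mu>V_0$, so that $\mu$ is attained at a time $t_1>0$. If $G(\mu;\lambda,\mu)>E$, then (7) gives $V'<0$ almost everywhere just before $t_1$, which is impossible. The same argument applies to the minimum. Thus
$$
\mu>V_0\ \Rightarrow\ G(\mu;\lambda,\mu)\le E,\qquad\quad \lambda<V_0\ \Rightarrow\ G(\lambda;\lambda,\mu)\ge E .
$$
Since $G$ is strictly increasing in $c$, the two premises cannot both hold. So, unless $V$ is constant, exactly one of the following occurs.

- $\lambda=V_0<\mu$, and $F_0(V_0)<G(\mu;V_0,\mu)\le E$. This bounds $\mu$, and it forces $V_0<V_\infty$.
- $\lambda<V_0=\mu$, and $F_0(V_0)>G(\lambda;\lambda,V_0)\ge E$. This bounds $\lambda$, and it forces $V_0>V_\infty$.

This proves the first two claims. Finally, suppose that $a$ is even and $\lambda<0\le V_0$. Then the second alternative holds, so $V_0>V_\infty$ and $E<G(0;0,V_0)=\int_0^{V_0}\ell a$. The hypotheses of Theorem 2 exclude this. ∎

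For any bounded continuous $V$ and any $\varepsilon>0$,
$$
J(t)\subset[\liminf V-\varepsilon,\ \limsup V+\varepsilon]\quad\text{for all large }t. \tag{8}
$$
Indeed, a fixed initial interval $[0,T]$ has weight at most $T/(t-T)$ in any of the averages $\langle V\rangle_{s,t}$.

**Proposition 8.** Every global solution of (C) satisfies $V(t)\to V_\infty$.

*Proof.* Let $\lambda=\liminf V$ and $\mu=\limsup V$. Both are finite by Lemma 7.

Suppose that $G(\mu;\lambda,\mu)>E$. By continuity there are $\varepsilon\in(0,1)$ and $\delta>0$ with
$$G(c;\lambda-\varepsilon,\mu+\varepsilon)-2C\varepsilon\ge E+\delta\qquad\text{for }|c-\mu|\le\varepsilon.$$
By (7) and (8), $V'(t)\le-\delta$ at almost every large $t$ for which $V(t)\ge\mu-\varepsilon$. Hence $V\le\mu-\varepsilon$ eventually, which contradicts the definition of $\mu$.

Therefore $G(\mu;\lambda,\mu)\le E$. Symmetrically, $G(\lambda;\lambda,\mu)\ge E$. Strict monotonicity in $c$ gives $\lambda=\mu$, and then $F_0(\mu)=E$. ∎

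## 5. The pendulum: entropy leaving the window

In this section we are in the thermal case. Put
$$\psi(x)=x\log x-x+1\ge0,\qquad \Psi(f)=f_0\,\psi(f/f_0),\qquad \mathcal E=\tfrac12V^2+U(X).$$

**Lemma 9.** If a solution of (P) satisfies $|V|\le K$ on $[0,T]$, then
$$
2\mathcal E(T)+\int_{t\le T,\ |v|>K}\Psi(h)\,d\nu\le2\mathcal E(0). \tag{9}
$$

*Proof.* Lemma 6 gives $g\le Cf_0$, and then (1) gives $h\le Ce^{C|v|}f_0$. So all the integrals below converge.

Fix $(t,y)$. Write $[\![\varphi]\!]=\iint|v-V|\,\varphi\,dv\,dw$ and $M(v,w)=f_0(v-V,w)$. Formulas (1) and (2) give the mass and momentum balances
$$
[\![h-g]\!]=0,\qquad \int_D[\![(v-V)(h-g)]\!]\,dy=F(t).
$$

On each face, (1) expresses $h/M$ as a convex combination of two terms. One is the reflection of $g/M$. The other is the mean of $g/M$ for the probability measure proportional to $|v-V|M\,dv\,dw$ on the incoming velocities. Jensen's inequality therefore gives the Darrozès–Guiraud inequality [11]:
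$$[\![h\log(h/M)]\!]\le[\![g\log(g/M)]\!].$$
Since $\log(M/f_0)=2V(v-V)+V^2$, it follows that
$$
\int_D[\![\Psi(h)-\Psi(g)]\!]\,dy\le2VF=-2\mathcal E'. \tag{10}
$$

Now $\Psi(g)=0$ off $\Omega$, and $\Psi(g)=\Psi(h)\circ S$ on $\Omega$. Also $S$ maps $\Omega\cap\{t\le T\}$ into $\{t\le T,\ |v|\le K\}$. By Lemma 5(c),
$$\int_{t\le T}\Psi(g)\,d\nu\le\int_{t\le T,\,|v|\le K}\Psi(h)\,d\nu.$$
Integrating (10) over $[0,T]$ gives (9). ∎

In particular $\mathcal E(t)\le\mathcal E(0)$. So $|X|$ and $|V|$ are bounded by a constant $K\ge1$ that depends only on $U$ and the data.

**Proposition 10.** Every global solution of (P) satisfies $V\to0$ and $U'(X)\to0$.

*Proof.* Let $v\in[4K,5K]$. Then $2V-v\le-2K$ lies outside the window, so (1) gives
$$
h/f_0=\alpha e^{4V(v-V)}+\chi\, e^{V(2v-V)} .
$$
Here $\chi=\chi(t,y)$ lies in a fixed interval $[0,C]$, by Lemma 6(a). Define
$$
\Delta(c,\chi)=\int_{4K}^{5K}(v-c)\,a(v)\,\psi\big(\alpha e^{4c(v-c)}+\chi e^{c(2v-c)}\big)\,dv .
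$$
By (9),
$$\int_0^\infty\!\!\int_D\Delta(V(t),\chi(t,y))\,dy\,dt<\infty.$$

The function $\Delta$ is continuous on $[-K,K]\times[0,C]$. It is positive when $c\ne0$, because $1$, $e^{2cv}$ and $e^{4cv}$ are then linearly independent. By compactness, the set $\{t:|V(t)|\ge\varepsilon\}$ has finite measure for every $\varepsilon>0$. Since $F$ and $U'(X)$ are bounded, $V$ is globally Lipschitz. Hence $V\to0$.

By (7) and (8), $F\to F_0(0)=0$. Also $X(s)-X(t)\to0$ uniformly for $s\in[t,t+1]$. Integrating (P) over $[t,t+1]$ now gives $U'(X(t))\to0$. ∎

The set of limit points of $X$ is connected and consists of critical points of $U$. If these are isolated, $X$ converges.

## 6. Global existence

Let $K$ be the a priori bound from Lemma 7 or Lemma 9. Let $\Pi$ be the projection of $\mathbb R$ onto $[-K-1,K+1]$. For $W\in C[0,\infty)$, put $X_W(t)=X_0+\int_0^tW$ and
$$
\mathcal TW(t)=V_0+\int_0^t\big[E-F_{\Pi W}(s)\big]\,ds .
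$$
For problem (P), replace $E$ by $-U'(\Pi X_W(s))$.

The integrand is bounded by a constant $C_1$ independent of $W$. So $\mathcal T$ preserves the compact convex set of $C_1$-Lipschitz functions with $W(0)=V_0$. It is continuous by (6). By the Schauder–Tychonoff theorem, it has a fixed point $V$.

The drag depends only on the past. Hence $V$ solves the original problem until the first time that $|V|$, or $|X|$ in problem (P), reaches $K+1$. The a priori bound shows that this never happens. So $V$ is a global solution.

## 7. From convergence to the rate

Put $u=V-V_\infty$ and $R=F-F_0(V)$, and let
$$
m(t)=\max_{0\le s\le t}|\langle u\rangle_{s,t}|,\qquad m_*(t)=\max_{t/2\le s\le t}|u(s)| .
$$
Both tend to zero, by Propositions 8 and 10 and by (8).

The remainder $R$ is given by (2) with $g-f_0$ in place of $g$. This difference vanishes off $\Omega$ and is bounded by $CB(w)$. We split $\Omega$ into two parts.

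- Where $\tau\ge t/2$, we have $|v-V(t)|\le2m_*(t)$.
- Where $\tau<t/2$, we have $|v-V(t)|\le2m(t)$ and $w\in(y-D)/(t-\tau)$. The integral of $B$ over this set of $w$ is at most $C(1+t)^{1-d}$.

Therefore
$$
|R(t)|\le C(1+t)^{1-d}\,m(t)^{1+p}+C\,m_*(t)^{1+p}. \tag{11}
$$

In problem (C), let $Y=u$, $\mathcal A=-\beta$ and $\mathbf e=1$. In problem (P), with $X\to X_*$ and $U''(X_*)>0$, let
$$
Y=\begin{pmatrix}X-X_*\\ V\end{pmatrix},\qquad \mathcal A=\begin{pmatrix}0&1\\-U''(X_*)&-\beta\end{pmatrix},\qquad \mathbf e=\begin{pmatrix}0\\1\end{pmatrix}.
$$
In both cases $Y\to0$, the eigenvalues of $\mathcal A$ have negative real parts, and
$$
Y'=\mathcal AY+o(|Y|)-R\,\mathbf e. \tag{12}
$$
Choose an inner product for which $(\mathcal AY,Y)\le-2c|Y|^2$, with $c>0$. Then, for almost every large $t$,
$$
|Y|'\le-c|Y|+C|R|. \tag{13}
$$
In particular, $R=O(t^{-\kappa})$ implies $Y=O(t^{-\kappa})$.

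**Step 1: a first rate.** Fix $\theta\in(\frac1{1+p},1)$. Put $\phi(t)=(1+t)^\theta|Y(t)|$ and $N(t)=\max_{[0,t]}\phi$.

The function $(1+s)^{-\theta}$ is decreasing. So its average over any $[s,t]$ is at most its average over $[0,t]$, which is at most $(1+t)^{-\theta}/(1-\theta)$. Hence
$$m(t)+m_*(t)\le CN(t)(1+t)^{-\theta}.$$
Since $m^p$ and $m_*^p$ tend to zero, (11) gives $(1+t)^\theta|R(t)|\le o(1)\,N(t)$. By (13), there is $T_1$ such that
$$\phi'\le-\tfrac c2\phi+\tfrac c4N\qquad\text{almost everywhere on }[T_1,\infty).$$
For $T_1\le s\le t$, this yields $\phi(s)\le\max\{\phi(T_1),N(t)/2\}$. Thus $N(t)\le\max\{N(T_1),N(t)/2\}$, and so $N$ is bounded.

Now (11) and (13) give $Y=O(t^{-\kappa})$ with $\kappa=\theta(1+p)>1$.

**Step 2: iteration.** Suppose that $Y=O(t^{-\kappa})$ with $\kappa>1$. Then $m_*=O(t^{-\kappa})$, and
$$m(t)\le \frac{2\|u\|_{L^1}}t+m_*(t)=O(1/t).$$
By (11) and (13), we may replace $\kappa$ by $\min\{d+p,\ (1+p)\kappa\}$. After finitely many steps, $Y=O(t^{-d-p})$.

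This completes the proofs of Theorems 1 and 3. ∎

## 8. The tail

In this section $\ell(r)/r^p\to\ell_0>0$ as $r\to0$. This always holds in the thermal case. We know that $|V|\le K$ and $u=O(t^{-d-p})$.

Call $\eta\in I$ *transversal* if $\eta\ne0$, $\eta\ne Z(0)$, and $\eta$ is not a critical value of $Z$. By Sard's theorem, almost every $\eta\in I$ is transversal.

For such $\eta$, the function $Z-\eta$ changes sign at $s(\eta)>0$. It also stays away from zero on $[s(\eta)+\varepsilon,\infty)$, for each $\varepsilon>0$. So the last crossing time of the level $\eta$ is stable under uniformly small continuous perturbations of $Z$. Moreover, since $Z'=u$ and $Z\to0$,
$$
\operatorname{sgn}\big(V_\infty-V(s(\eta))\big)=\operatorname{sgn}\eta. \tag{14}
$$

**Lemma 11.** Let $\Phi$ be a Borel function with $|\Phi|\le CB(w)$ for $|v|\le K$. Suppose that, for almost every $(t,y)$, it is continuous at $(t,y,v,w)$ for all $w$ and all $v\ne V(t)$. Define
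$$
R_\Phi(t)=\iiint1_\Omega\,\operatorname{sgn}(V(t)-v)\,\ell(|V(t)-v|)\,\Phi(Sz)\,dy\,dv\,dw .
$$
Then
$$
\lim_{t\to\infty}t^{d+p}R_\Phi(t)=\Gamma[\Phi]:=\ell_0\int_I\operatorname{sgn}(\eta)|\eta|^p\int_D\Phi(s(\eta),\xi,V_\infty,0)\,d\xi\,d\eta .
$$

*Proof.* The part with $\tau\ge t/2$ is $O(m_*^{1+p})=o(t^{-d-p})$, so we discard it.

Put $Z_t(s)=-t\langle u\rangle_{s,t}$. We claim that $\sup_{0\le s\le t}|Z_t(s)-Z(s)|\to0$ as $t\to\infty$. The convergence is clearly uniform on each fixed interval $[0,T]$. For $T\le s\le t$,
$$|Z_t(s)|+|Z(s)|\le3\int_T^\infty|u|+t\,m_*(t),$$
and $t\,m_*(t)\to0$. This proves the claim.

Substitute $v=V_\infty-\eta/t$ and $w=(y-\xi)/(t-\tau)$. The equation $\langle V\rangle_{s,t}=v$ becomes $Z_t(s)=\eta$. The remaining part of $t^{d+p}R_\Phi(t)$ is the integral in $(y,\xi,\eta)$ of
$$
\operatorname{sgn}(\eta+tu(t))\;t^p\,\ell\Big(\frac{|\eta+tu(t)|}t\Big)\Big(\frac t{t-\tau}\Big)^{d-1}\,\Phi\Big(\tau,\xi,V_\infty-\frac\eta t,\frac{y-\xi}{t-\tau}\Big).
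$$
The integral is over $y,\xi\in D$ and those $\eta$ for which $(t,v)$ is regular and $\tau<t/2$. The integrand and the domain are bounded uniformly for large $t$. Also $tu(t)\to0$.

If $\eta\notin I$, then $\eta$ is outside the domain for large $t$. If $\eta$ is transversal, then $\tau\to s(\eta)$ and $V(\tau)-v\to u(s(\eta))\ne0$. So $\eta$ is in the domain for large $t$.

Finally, $Z$ is Lipschitz and so maps null sets to null sets. Hence $s(\eta)$ avoids any prescribed null set of times, for almost every $\eta$. It follows that $\Phi$ is continuous at $(s(\eta),\xi,V_\infty,0)$ for almost every $(\eta,\xi)$. Dominated convergence proves the lemma. ∎

By (12) and the rate already proved,
$$
Y(t)=-\int_0^te^{\mathcal A(t-s)}\,\mathbf e\,R(s)\,ds+o(t^{-d-p}). \tag{15}
$$

### Proof of Theorem 4(a) and (b)

By (3), $R=R_{h-f_0}$. When $\alpha=0$, Lemma 6(d) shows that $\Phi=h-f_0$ satisfies the hypotheses of Lemma 11. So $t^{d+p}R(t)\to\Gamma$.

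Split the integral in (15) at $t/2$. The first half is exponentially small, and dominated convergence applies to the second. This gives $t^{d+p}Y(t)\to\Gamma\,\mathcal A^{-1}\mathbf e$, which yields both limits. ∎

### Proof of Theorem 2

By Lemma 7, $V\ge0$, so $v\ge0$ on $\Omega$. We first check that recollisions then increase the drag, as they do for small data in [1, 5].

Let $\Phi=Hf_0-f_0$. With $c=V(t)$ and $\sigma=\operatorname{sgn}(v-c)$,
$$
\Phi=\rho\,b(w)\Big[\alpha e^{-(2c-v)^2}+(1-\alpha)\,e^{-(v-c)^2}j(\sigma c)-e^{-v^2}\Big], \tag{16}
$$
where $j(c)=\int_0^\infty2re^{-(r-c)^2}dr$. The function $j$ is increasing, with $j(0)=1$ and $j'(0)=\sqrt\pi$. For $c\ge0$ it satisfies $j(-c)\le e^{-c^2}$.

- If $v>c\ge0$, then $|2c-v|\le v$, $|v-c|\le v$ and $j(c)\ge1$. So $\Phi\ge0$, with strict inequality when $c>0$.
- If $0\le v<c$, then $2c-v>v$ and $j(-c)<e^{-v^2}$. So $\Phi<0$.

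By (4) and (5), $\sigma\varphi_0\ge0$ on the face $\sigma$. Since $L$ is positive and preserves faces, $\sigma L^n\varphi_0\ge0$ for all $n$. Summing over $n$ gives $\sigma(g-f_0)\ge\sigma\varphi_0$. Hence $R\ge R_\Phi$. By Lemma 11 and (15),
$$
\liminf_{t\to\infty}t^{d+p}(V_\infty-V(t))\ge\Gamma[\Phi]/\beta .
$$

By (14), the integrand of $\Gamma[\Phi]$ is nonnegative at every transversal $\eta$, and it is positive when $V(s(\eta))>0$. It remains to find an interval of such $\eta$.

Since $V_0\ne V_\infty$, the time $s_*=\sup\{s:Z(s)\ne0\}$ lies in $(0,\infty]$. Whether or not $s_*$ is finite, $u(s)\to0$ as $s\uparrow s_*$. Also $V_\infty>0$, because $E>0$. So we can choose $s_1<s_*$ with $Z(s_1)\ne0$ and $V>0$ on $[s_1,s_*)$. Every $\eta$ strictly between $0$ and $Z(s_1)$ has $s(\eta)\in(s_1,s_*)$. Therefore $\Gamma[\Phi]>0$.

This proves the lower bound. The upper bound is Theorem 1. ∎

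### Proof of Theorem 4(c)

Here $Z=X$, $p=1$ and $\ell_0=\sqrt\pi/2$. By (9), $|X|\le\gamma$ and $|V|\le\omega\gamma$. For small $\gamma$ we may use Lemma 6 with $K=1$. All the error terms below are therefore uniform in time and over solutions.

By (11), $R=O(\gamma^2)$. Hence $X''+\beta X'+\omega^2X=o(\gamma)$. By Duhamel's formula, $X/\gamma\to x$ and $V/\gamma\to x'$ uniformly on $[0,\infty)$, where
$$x''+\beta x'+\omega^2x=0,\qquad x(0)=1,\quad x'(0)=0 .$$

The difference $g-f_0$ vanishes at relative speeds greater than $2\omega\gamma$, and $k(r',r)\le2r$. So $H(g-f_0)=O(\gamma^2)$. Together with (14) and (16), this gives
$$
h(s(\eta),\xi,0,0)-f_0(0,0)=\sqrt\pi\,f_0(0,0)\operatorname{sgn}(\eta)\,V(s(\eta))+O(\gamma^2)
$$
for transversal $\eta$. Consequently
$$\Gamma=\frac\pi2f_0(0,0)\int_I|\eta|\,V(s(\eta))\,d\eta+O(\gamma^4).$$

Substitute $\eta=\gamma\zeta$, and let $s_x(\zeta)$ be the last time at which $x=\zeta$. By the stability of transversal last crossings and dominated convergence,
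$$
\gamma^{-3}\,\Gamma\to\frac\pi2f_0(0,0)\,Q,\qquad Q=\int_{\operatorname{range}x}|\zeta|\,x'(s_x(\zeta))\,d\zeta .
$$
Let $Q_+$ be the contribution of $0<\zeta<1$. At these levels the last crossing is downward, and it is transversal for almost every $\zeta$. So $Q_+<0$.

If $\beta\ge2\omega$, then $x$ decreases to zero, and $Q=Q_+$.

If $\beta<2\omega$, put $T=\pi/\sqrt{\omega^2-\beta^2/4}$ and $q=e^{-\beta T/2}\in(0,1)$. Then $x(t+T)=-q\,x(t)$, and the range of $x$ is $[-q,1]$. For $0<\zeta<1$ it follows that
$$s_x(-q\zeta)=s_x(\zeta)+T,\qquad x'(s_x(-q\zeta))=-q\,x'(s_x(\zeta)).$$
The negative levels therefore contribute $-q^3Q_+$, and $Q=(1-q^3)Q_+$.

In both cases $Q<0$. Part (b) now gives the claim, with $c_*=\pi f_0(0,0)|Q|/(2\omega^2)$. ∎
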